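\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\rd}{^{\oplus}}
\newcommand{\ld}{^{\ominus}}
\newcommand{\ddr}{\tau^{\prime\oplus}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

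\title{Optimal Variance Inequalities for Transformed Fr\'echet Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transformed Fr\'echet mean of a random point in a metric space minimizes the expectation of a transformation of the distance. A variance inequality bounds from below how much this expectation increases at a given distance from the minimizer. For every nondecreasing convex transformation, we determine the best possible variance inequality in Hadamard spaces in terms of the law of the distance between the random point and its mean. The bound is attained in the Euclidean plane, and on the real line for subquadratic transformations. It has a closed form for the median and for power means of order at most two. We also prove a variance inequality that is an identity in Hilbert spaces and characterizes Hadamard spaces. It contains, pointwise, the inequalities of Sch\"otz for transformations with concave derivative and for the median. The method works under any upper curvature bound.
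\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Transformed Fr\'echet Means}
Let $Y$ be a random variable with values in a metric space $(\Q,d)$, write $\ol qp:=d(q,p)$, and choose a point $o\in\Q$. Given a nondecreasing convex function $\tau\colon[0,\infty)\to\R$, the minimizers of the \emph{variance functional}
\begin{equation}
F(q):=\E\big[\tau(\ol Yq)-\tau(\ol Yo)\big]
\end{equation}
are the \emph{$\tau$-Fr\'echet means} of $Y$. The choices $\tau(x)=x^2$, $\tau(x)=x$, and $\tau(x)=x^\alpha$ give the Fr\'echet mean, the Fr\'echet median, and the $\alpha$-Fr\'echet mean. The Huber loss is a further example.

\subsection{Variance Inequalities}
Let $m$ be a $\tau$-Fr\'echet mean. A \emph{variance inequality} is a lower bound on $F(q)-F(m)$. Such bounds convert small values of the objective into small distances, which is the step needed for rates of convergence. In this subsection, $\Q$ is a Hadamard space, that is, a complete $\CAT(0)$ space.

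\subsubsection{Transformations with Concave Derivative}
For $\tau(x)=x^2$, one has $F(q)-F(m)\geq\ol qm^2$ \cite[Proposition 4.4]{Stu03}. Sch\"otz extended this to the class $\mcS$ of nondecreasing convex functions with concave derivative. His main result \cite[Theorem 5.4]{Sch25a} is
\begin{equation}\label{eq:known}
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\geq\frac12\,\ol qm^2\,\E\big[\ddr\big(\max(\ol Ym,\ol Yq)\big)\big],
\end{equation}
where $\ddr$ is the right derivative of $\tau'$. This leaves room in two directions. The class $\mcS$ excludes, for example, $x^\alpha$ with $\alpha>2$. Within $\mcS$, the bound can be too small by an arbitrarily large factor (Example~\ref{exa:gain}). For the median it vanishes, so that a separate inequality is needed \cite[Theorem 6.15]{Sch25a}.

\subsubsection{The Optimal Inequality}
We determine the smallest value of $F(q)-F(m)$, over all Hadamard spaces and all $Y$, when $t=\ol qm$ and the law of $R=\ol Ym$ are prescribed. For differentiable $\tau$ with $\tau'(0)=0$, Theorem~\ref{thm:main} shows that this value is
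\begin{equation}\label{eq:intro:optimal}
\max_{\lambda\geq0}\ \E\Big[\min_{c\in[-1,1]}\Big(\tau\big(\sqrt{R^2+t^2-2Rtc}\big)-\tau(R)+\lambda c\,\tau'(R)\Big)\Big].
\end{equation}
The theorem itself covers every nondecreasing convex $\tau$. The formula can often be evaluated. For instance, the optimal inequality for the median is
\begin{equation}\label{eq:intro:median}
\E\big[\ol Yq-\ol Ym\big]\geq\int_0^{\ol qm}\big(2\,\Pr(\ol Ym\leq s)-1\big)_+\,\dl s .
\end{equation}

\subsubsection{An Inequality That Is Exact in Hilbert Spaces}
If the bound may depend on $\ol Yq$, as in \eqref{eq:known}, then nothing has to be lost in flat space. Theorem~\ref{thm:exact} states that
\begin{equation}\label{eq:intro:exact}
F(q)-F(m)\geq\E\bigg[\int_{\ol Ym}^{\ol Yq}\big(\tau'(x)-\tau'(\ol Ym)\big)\dl x+\frac{\tau'(\ol Ym)}{2\,\ol Ym}\Big(\ol qm^2-(\ol Yq-\ol Ym)^2\Big)\bigg].
\end{equation}
Both summands are nonnegative. The first comes from the convexity of $\tau$, and the second measures how far $Y,m,q$ are from being collinear.

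\subsection{Related Work}

\subsubsection{Hadamard Spaces}
The closest work is \cite{Sch25a}. Its inequality \eqref{eq:known} is the variance inequality behind the risk bounds for transformed and power Fr\'echet means in \cite{Sch25b,Sch26}, and we know of no later strengthening. For $\alpha\geq2$, bounds of order $\ol qm^\alpha$ follow from uniform convexity \cite{NS11,Kuw14}. The constant that we obtain for these exponents is known from the linear theory \cite{Lim83,FS08}.

\subsubsection{Positive Curvature Bounds}
In $\CAT(1)$ spaces, $\alpha$-Fr\'echet means with $\alpha\geq2$ are unique for distributions in a ball of radius less than $\pi/2$ \cite{Yok16,Yok17}; see \cite{Afs11} for manifolds. For $\tau(x)=x^2$, quadratic variance inequalities on this whole range were recently proved in \cite[Proposition 4.6]{BBS26} and, with optimal constants, in \cite[Theorem A.2]{Sch26}. We do not improve these constants. The contribution of section~\ref{sec:positive} concerns other transformations.

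\subsubsection{Origin of the Methods}
Combining first-order optimality with triangle comparison is standard for $\tau(x)=x^2$. In positive curvature it leads to a weighted cosine inequality \cite{Yok16,Sch26,BBS26}, which we adapt in Theorem~\ref{thm:pos:super}. The weights $\tau'(x)/x$ in \eqref{eq:intro:exact} are those of Weiszfeld's algorithm \cite{Wei37} and of iteratively reweighted least squares. The multiplier $\lambda$ is handled as in the Neyman--Pearson lemma, with the help of Danskin's differentiation rule \cite{Dan66}.

\subsection{Contribution}
\begin{enumerate}[label=(\Roman*)]
\item Theorem~\ref{thm:main} gives the optimal variance inequality for every nondecreasing convex $\tau$ and every law of $\ol Ym$. It holds in $\CAT(\kappa)$ spaces for all $\kappa\in\R$. For $\kappa>0$, optimality refers to the class of stationary points of $F$.
\item Theorem~\ref{thm:exact} proves \eqref{eq:intro:exact}, its equality case, and a converse. Its integrand dominates those of \cite[Theorems 5.4, 5.10, and 6.15]{Sch25a}; see Corollary~\ref{cor:known} and Remark~\ref{rem:bowtie}.
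\item We evaluate the optimal bound for subquadratic transformations (Theorem~\ref{thm:sub}) and the median (Theorem~\ref{thm:median}). For power means, we find an extremal distribution when $\alpha\leq2$ and sharp constants for all $\alpha>1$ (Theorem~\ref{thm:power}).
\item In $\CAT(1)$ spaces, we extend \eqref{eq:known} (Theorem~\ref{thm:pos:sub}) and obtain growth of order $\ol qm^\alpha$ for $\alpha\geq2$ on all balls of radius less than $\pi/2$ (Theorem~\ref{thm:pos:super}).
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation, and section~\ref{sec:optimal} proves the main theorem. Sections~\ref{sec:hadamard} and~\ref{sec:median} specialize to Hadamard spaces, first for general transformations and then for the median. Section~\ref{sec:positive} treats positive curvature bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Setup}
We write $f\rd$ and $f\ld$ for right and left derivatives. Throughout, $\tau\colon[0,\infty)\to\R$ is nondecreasing and convex, and $Y$ is a Borel measurable random variable in $\Q$ with
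\begin{equation}\label{eq:moment}
\E\big[\tau\rd(\ol Yo+s)\big]<\infty\qquad\text{for all }s\geq0 .
\end{equation}
This condition does not depend on $o$. Since
$|\tau(\ol yq)-\tau(\ol yp)|\leq\ol qp\,\tau\rd(\ol yp+\ol qp)$,
it makes $F$ finite and continuous. For $\tau\in\mcS$, the derivative is subadditive, so \eqref{eq:moment} is equivalent to the assumption $\E[\tau'(\ol Yo)]<\infty$ of \cite{Sch25a}.

\subsection{Nondecreasing, Convex Functions}
We call $\tau$ \emph{differentiable} if it is differentiable on $(0,\infty)$, and then set $\tau'(0):=\tau\rd(0)$. A differentiable $\tau$ is \emph{subquadratic} if $\tau'(x)/x$ is nonincreasing on $(0,\infty)$, and \emph{superquadratic} if this ratio is nondecreasing. Every $\tau\in\mcS$ is subquadratic, because $\tau'$ is concave and nonnegative.

For general $\tau$ and $c\in[-1,1]$, put
\begin{equation}
g(r,c):=\begin{cases}\max\big(-c\,\tau\ld(r),\,-c\,\tau\rd(r)\big)&\text{if }r>0,\\ \tau\rd(0)&\text{if }r=0.\end{cases}
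\end{equation}
This function is Borel in $r$, and it is continuous and nonincreasing in $c$. Moreover, $|g(r,c)|\leq\tau\rd(r)=g(r,-1)$. If $\tau$ is differentiable and $r>0$, then $g(r,c)=-c\,\tau'(r)$.

\subsection{Curvature Bounds and Stationary Points}
We refer to \cite[Chapters I.2 and II.1]{BH99} for the geometry in this subsection. Let $M_\kappa$ be the model plane of curvature $\kappa\in\R$. Its diameter is $D_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$ and $D_\kappa=\infty$ otherwise. For $r,t\in[0,D_\kappa)$, consider two segments in $M_\kappa$ of lengths $r$ and $t$ that leave a common point at the angle $\arccos c$. Let $\ell_\kappa(r,t,c)$ be the distance between their endpoints. For example,
\begin{equation}
\ell_0(r,t,c)^2=r^2+t^2-2rtc,\qquad \cos\ell_1(r,t,c)=\cos r\cos t+c\sin r\sin t .
\end{equation}
We have $|\ell_\kappa(r,t,c)-r|\leq t$ and $\ell_\kappa(0,t,c)=t$. For $r,t>0$, the map $c\mapsto\ell_\kappa(r,t,c)$ is a decreasing homeomorphism from $[-1,1]$ onto $[\,|r-t|,\min(r+t,2D_\kappa-r-t)]$. For $r>0$, the law of cosines gives $\ell_\kappa(r,s,c)=r-cs+o(s)$ as $s\searrow0$. Hence, for all $r\in[0,D_\kappa)$,
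\begin{equation}\label{eq:slope}
\lim_{s\searrow0}\frac{\tau(\ell_\kappa(r,s,c))-\tau(r)}{s}=g(r,c).
\end{equation}

In a $\CAT(\kappa)$ space, points $m,q$ with $t:=\ol qm\in(0,D_\kappa)$ are joined by a unique unit-speed geodesic $\gamma_{m\to q}\colon[0,t]\to\Q$. We use triangle comparison in the following form. If $y\neq m$, $\ol ym+\ol yq+t<2D_\kappa$, and $\ol yq=\ell_\kappa(\ol ym,t,c)$, then
\begin{equation}\label{eq:cat}
d\big(y,\gamma_{m\to q}(s)\big)\leq\ell_\kappa(\ol ym,s,c)\qquad\text{for all }s\in[0,t].
\end{equation}

\begin{definition}
Assume $\Q$ is $\CAT(\kappa)$. A point $m\in\Q$ is \emph{stationary} if $\ol Ym<D_\kappa$ almost surely and
\begin{equation}
\limsup_{s\searrow0}\frac{F(\gamma_{m\to q}(s))-F(m)}{s}\geq0\qquad\text{whenever }0<\ol qm<D_\kappa .
\end{equation}
\end{definition}

Every $\tau$-Fr\'echet mean with $\ol Ym<D_\kappa$ almost surely is stationary. For $\kappa\leq0$, distance functions are convex along geodesics, and therefore so is $F$. In that case the stationary points are exactly the $\tau$-Fr\'echet means.

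\section{The Optimal Variance Inequality}\label{sec:optimal}
We first express stationarity through distances (section~\ref{ssec:first}). The result is a single linear constraint, whose Lagrange dual we solve in section~\ref{ssec:dual}. Section~\ref{ssec:main} then shows that this constraint is the only restriction imposed by the geometry.

\subsection{A First-Order Condition}\label{ssec:first}
Fix $m,q$ with $t:=\ol qm\in(0,D_\kappa)$, and let $\ol ym<D_\kappa$. If $y\neq m$ and $\ol ym+\ol yq+t<2D_\kappa$, let $c_q(y)$ be the unique $c\in[-1,1]$ with $\ell_\kappa(\ol ym,t,c)=\ol yq$. Otherwise, set $c_q(y):=-1$. The function $c_q$ is continuous on the open set given by the first case, so it is Borel.

\begin{lemma}\label{lmm:first}
Assume $\Q$ is $\CAT(\kappa)$ and $m$ is stationary. Let $t:=\ol qm\in(0,D_\kappa)$. Then
\begin{equation}
\ol Yq\geq\ell_\kappa\big(\ol Ym,t,c_q(Y)\big)\ \text{ almost surely}\qquad\text{and}\qquad\E\big[g(\ol Ym,c_q(Y))\big]\geq0 .
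\end{equation}
In particular, for every $\lambda\geq0$,
\begin{equation}\label{eq:multiplier}
F(q)-F(m)\geq\E\big[\tau(\ol Yq)-\tau(\ol Ym)-\lambda\,g(\ol Ym,c_q(Y))\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=\ol ym<D_\kappa$ and $b:=\ol yq$. If $a+b+t<2D_\kappa$, which includes the case $y=m$, then $b=\ell_\kappa(a,t,c_q(y))$. Otherwise, $b\geq2D_\kappa-a-t\geq\ell_\kappa(a,t,-1)$. This proves the first claim.

For $s\in(0,t]$, set
\begin{equation}
X_s(y):=s^{-1}\big(\tau(d(y,\gamma_{m\to q}(s)))-\tau(a)\big).
\end{equation}
We claim that $\limsup_{s\searrow0}X_s(y)\leq g(a,c_q(y))$. In the first case of the definition of $c_q$, this follows from \eqref{eq:cat} and \eqref{eq:slope}. In the other case, it follows from $d(y,\gamma_{m\to q}(s))\leq a+s$ and $g(a,-1)=\tau\rd(a)$. Furthermore, $|X_s(Y)|\leq\tau\rd(\ol Ym+t)$, which is integrable. Stationarity and the reverse Fatou lemma give
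\begin{equation}
0\leq\limsup_{s\searrow0}\E[X_s(Y)]\leq\E\big[g(\ol Ym,c_q(Y))\big].\qedhere
\end{equation}
\end{proof}

\subsection{The Dual Problem}\label{ssec:dual}
\begin{definition}
A probability measure $\mu$ on $[0,D_\kappa)$ is \emph{admissible} if $\int\tau\rd(r+s)\,\mu(\dl r)<\infty$ for all $s\geq0$. For such $\mu$, for $t\in(0,D_\kappa)$, and for $\lambda\in\R$, define
\begin{align}
h_\lambda(r)&:=\min_{c\in[-1,1]}\Big(\tau\big(\ell_\kappa(r,t,c)\big)-\tau(r)-\lambda\,g(r,c)\Big),\label{eq:h}\\
V_\kappa(\mu,t)&:=\sup_{\lambda\geq0}H(\lambda),\qquad\text{where}\quad H(\lambda):=\int h_\lambda\,\dl\mu .
\end{align}
Denote the smallest and the largest minimizer in \eqref{eq:h} by $c_\lambda^-(r)$ and $c_\lambda^+(r)$.
\end{definition}

The objective in \eqref{eq:h} is Borel in $r$ and continuous in $c$, so its minimum over any compact interval is Borel in $r$. This applies to $h_\lambda$. It also shows that $c_\lambda^-$ is Borel, since $c_\lambda^-(r)\leq x$ means that the minimum over $[-1,x]$ equals $h_\lambda(r)$. The same holds for $c_\lambda^+$. Finally, $H$ is finite because $|h_\lambda(r)|\leq(t+|\lambda|)\,\tau\rd(r+t)$.

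\begin{lemma}\label{lmm:dual}
Let $\mu$ be admissible and $t\in(0,D_\kappa)$. Then $H$ attains its supremum over $[0,\infty)$ at some $\lambda$, and there are random variables $R\sim\mu$ and $C\in\{c_\lambda^-(R),c_\lambda^+(R)\}$ such that
\begin{enumerate}
\item either $\E[g(R,C)]=0$, or $C\equiv1$ and $\E[g(R,C)]>0$;
\item $\E\big[\tau(\ell_\kappa(R,t,C))-\tau(R)\big]=V_\kappa(\mu,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H$ is finite and concave on $\R$, hence continuous. Taking $c=-1$ in \eqref{eq:h} gives
\begin{equation}
H(\lambda)\leq t\int\tau\rd(r+t)\,\mu(\dl r)-\lambda\int\tau\rd\,\dl\mu .
\end{equation}
If the last integral is positive, then $H(\lambda)\to-\infty$ as $\lambda\to\infty$. If it vanishes, then $g(r,\cdot)=0$ for $\mu$-almost every $r$, and $H$ is constant. In both cases, a maximizer $\lambda\geq0$ exists.

Fix $r$. Let $c$ and $c'$ be minimizers in \eqref{eq:h} for $\lambda$ and $\lambda'$, respectively. Then
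\begin{equation}\label{eq:danskin}
-(\lambda'-\lambda)\,g(r,c')\leq h_{\lambda'}(r)-h_\lambda(r)\leq-(\lambda'-\lambda)\,g(r,c).
\end{equation}
As $\lambda'\to\lambda$, every limit point of $c'$ is a minimizer for $\lambda$. Since $g(r,\cdot)$ is continuous and nonincreasing, the right and left derivatives of $h_\lambda(r)$ in $\lambda$ are therefore $-g(r,c_\lambda^-(r))$ and $-g(r,c_\lambda^+(r))$. By \eqref{eq:danskin}, the difference quotients are bounded by $\tau\rd(r)$ in absolute value. Dominated convergence yields
\begin{equation}
H\rd(\lambda)=-G^-,\qquad H\ld(\lambda)=-G^+,\qquad\text{where}\quad G^\pm:=\int g(r,c_\lambda^\pm(r))\,\mu(\dl r).
\end{equation}
As $\lambda$ is a maximizer, $G^-\geq0$. If $\lambda>0$, then also $G^+\leq0$.

Let $R\sim\mu$. If $G^+\leq0$, choose $p\in[0,1]$ with $pG^-+(1-p)G^+=0$. Using an independent coin, set $C:=c_\lambda^-(R)$ with probability $p$ and $C:=c_\lambda^+(R)$ otherwise. Then $\E[g(R,C)]=0$. If $G^+>0$, then $\lambda=0$. In this case $c_0^+\equiv1$, because $\tau(\ell_\kappa(r,t,c))$ is nonincreasing in $c$, and we set $C:=1$. This proves (i). In both cases $\lambda\,\E[g(R,C)]=0$, so that
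\begin{equation}
\E\big[\tau(\ell_\kappa(R,t,C))-\tau(R)\big]=H(\lambda)+\lambda\,\E[g(R,C)]=V_\kappa(\mu,t).\qedhere
\end{equation}
\end{proof}

\subsection{Variance Inequality}\label{ssec:main}
\begin{theorem}\label{thm:main}
Let $\tau$ be nondecreasing and convex. Let $\kappa\in\R$.
\begin{enumerate}
\item Assume $\Q$ is $\CAT(\kappa)$ and $Y$ satisfies \eqref{eq:moment}. Let $m$ be stationary, and let $\mu$ be the law of $\ol Ym$. Then, for all $q\in\Q$ with $0<\ol qm<D_\kappa$,
\begin{equation}\label{eq:main}
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\geq V_\kappa(\mu,\ol qm).
\end{equation}
\item Let $\mu$ be admissible and $t\in(0,D_\kappa)$. Then, in $\Q=M_\kappa$, there are a random variable $Y$, a stationary point $m$ with $\ol Ym\sim\mu$, and a point $q$ with $\ol qm=t$, such that equality holds in \eqref{eq:main}.
\end{enumerate}
For $\kappa\leq0$, ``stationary point'' can be replaced by ``$\tau$-Fr\'echet mean'' in both parts.
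\end{theorem}

\begin{proof}
(i) Let $t:=\ol qm$. By the first claim of Lemma~\ref{lmm:first} and the monotonicity of $\tau$, the integrand in \eqref{eq:multiplier} is at least $h_\lambda(\ol Ym)$. Now take the supremum over $\lambda\geq0$.

(ii) Take $(R,C)$ from Lemma~\ref{lmm:dual} and an independent, uniformly distributed sign $\varepsilon$. Fix $m\in M_\kappa$ and identify its tangent plane with $\R^2$. With $e_1=(1,0)$, set
\begin{equation}
U:=\big(C,\varepsilon\sqrt{1-C^2}\big),\qquad Y:=\exp_m(RU),\qquad q:=\exp_m(te_1).
\end{equation}
Then $\ol Ym=R$ and $\ol Yq=\ell_\kappa(R,t,C)$. Thus \eqref{eq:moment} holds, and Lemma~\ref{lmm:dual}~(ii) gives equality in \eqref{eq:main}.

It remains to show that $m$ is stationary. By \eqref{eq:slope} and dominated convergence, the right derivative of $s\mapsto F(\exp_m(sv))$ at $0$ is
\begin{equation}
\Phi(v)=\E\Big[\ind_{\{R>0\}}\max\big(-\tau\ld(R)\langle U,v\rangle,\,-\tau\rd(R)\langle U,v\rangle\big)\Big]+\tau\rd(0)\,\Pr(R=0)\,\|v\| .
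\end{equation}
The function $\Phi$ is convex and positively homogeneous. Because of the random sign, $\Phi(v_1,v_2)=\Phi(v_1,-v_2)$, and hence $\Phi(v_1,v_2)\geq\Phi(v_1,0)$. So it suffices to check $\Phi(\pm e_1)\geq0$. By Lemma~\ref{lmm:dual}~(i), $\Phi(e_1)=\E[g(R,C)]\geq0$. If $\Phi(e_1)=0$, convexity gives $\Phi(-e_1)\geq-\Phi(e_1)=0$. Otherwise $C\equiv1$, and $\Phi(-e_1)=\E[\tau\rd(R)]\geq0$.
\end{proof}

\begin{remark}[on Theorem~\ref{thm:main}]\mbox{}
\begin{enumerate}
\item Suppose a variance inequality holds in all Hadamard spaces, and its right-hand side depends only on $\ol qm$ and the law of $\ol Ym$. By part (ii), it is implied by \eqref{eq:main} with $\kappa=0$. This covers all bounds in terms of moments, quantiles, or small ball probabilities of $\ol Ym$.
\item For $\kappa>0$, the stationary point in part (ii) need not minimize $F$. It does if $V_\kappa(\mu,s)\geq0$ for all $s\in(0,D_\kappa)$, by part (i) and the continuity of $F$.
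\end{enumerate}
\end{remark}

\section{Transformed Fr\'echet Means in Hadamard Spaces}\label{sec:hadamard}
In this section, $\kappa=0$ and $\tau$ is differentiable. Section~\ref{ssec:exact} keeps the dependence on $\ol Yq$ in \eqref{eq:multiplier}. Sections~\ref{ssec:sub} and~\ref{ssec:power} evaluate $V_0$.

\subsection{An Exact Inequality}\label{ssec:exact}
For the side lengths $a,b,t$ of a triangle with $t>0$, define
\begin{equation}\label{eq:delta}
\Delta(a,b,t):=\big(\tau(b)-\tau(a)-\tau'(a)(b-a)\big)+\frac{\tau'(a)}{2a}\big(t^2-(b-a)^2\big).
\end{equation}
If $a=0$, then $b=t$, and the second summand is read as $0$. The first summand is nonnegative by convexity, and the second by the triangle inequality. For $a>0$, rearranging gives
\begin{equation}\label{eq:delta2}
\Delta(a,b,t)=\tau(b)-\tau(a)+\frac{\tau'(a)}{2a}\big(a^2+t^2-b^2\big).
\end{equation}
Consequently, for all $a\geq0$,
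\begin{equation}\label{eq:delta3}
\Delta(a,b,t)=\tau(b)-\tau(a)-t\,g(a,c)\qquad\text{if }b=\ell_0(a,t,c).
\end{equation}

\begin{theorem}\label{thm:exact}
Let $\tau$ be nondecreasing, convex, and differentiable.
\begin{enumerate}
\item Assume $\Q$ is Hadamard. Let $m$ be a $\tau$-Fr\'echet mean and $q\neq m$. Then
\begin{equation}\label{eq:exact}
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\geq\E\big[\Delta(\ol Ym,\ol Yq,\ol qm)\big].
\end{equation}
\item If $\Q$ is a Hilbert space and $\tau'(0)\,\Pr(Y=m)=0$, then \eqref{eq:exact} is an equality.
\item Assume $\tau$ is strictly increasing and $\Q$ is a complete geodesic space. If \eqref{eq:exact} holds for all two-valued $Y$, all their $\tau$-Fr\'echet means $m$, and all $q\neq m$, then $\Q$ is Hadamard.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use \eqref{eq:multiplier} with $\lambda=\ol qm$, together with \eqref{eq:delta3}.

(ii) Let $q':=2m-q$. For $y\neq m$, the number $c_q(y)$ is the cosine of the angle between $y-m$ and $q-m$, so $c_{q'}(y)=-c_q(y)$. By assumption, the event $\{Y=m\}$ does not contribute to the expectation of $g$. Hence
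\begin{equation}
\E[g(\ol Ym,c_{q'}(Y))]=-\E[g(\ol Ym,c_q(Y))].
\end{equation}
Both expectations are nonnegative by Lemma~\ref{lmm:first}, so they vanish, and \eqref{eq:multiplier} is an equality.

(iii) Let $Y$ be uniform on $\{y_0,y_1\}$ with $y_0\neq y_1$. Let $m$ be a midpoint and $a:=\ol{y_0}{y_1}/2$. For every $p\in\Q$,
\begin{equation}
\E[\tau(\ol Yp)]\geq\tau\big(\tfrac12\ol{y_0}p+\tfrac12\ol{y_1}p\big)\geq\tau(a),
\end{equation}
so $m$ is a $\tau$-Fr\'echet mean. Since $\tau'(a)>0$, \eqref{eq:delta2} turns \eqref{eq:exact} into
\begin{equation}
\tfrac12\ol{y_0}q^2+\tfrac12\ol{y_1}q^2-\tfrac14\ol{y_0}{y_1}^2\geq\ol qm^2 .
\end{equation}
This is trivially true for $q=m$ as well. It is the defining inequality of Hadamard spaces \cite[Definition 2.1]{Stu03}.
\end{proof}

\begin{corollary}\label{cor:known}
Let $\tau\in\mcS$. Then $\Delta(a,b,t)\geq\frac12t^2\,\ddr(\max(a,b))$. In particular, \eqref{eq:exact} implies \eqref{eq:known}.
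\end{corollary}

\begin{proof}
Set $k:=\ddr(\max(a,b))$. By concavity, all difference quotients of $\tau'$ on $[0,\max(a,b)]$ are at least $k$. Hence the first summand in \eqref{eq:delta} is at least $\frac k2(b-a)^2$. This suffices if $a=0$. If $a>0$, then $\tau'(a)\geq\tau'(a)-\tau'(0)\geq ka$, so the second summand is at least $\frac k2(t^2-(b-a)^2)$.
\end{proof}

If $\tau'(0)=0$, restricting the right-hand side of \eqref{eq:exact} to $\{Y=m\}$ gives the bound $(\tau(\ol qm)-\tau(0))\,\Pr(Y=m)$ of \cite[Theorem 5.10]{Sch25a}.

\subsection{Subquadratic Transformations}\label{ssec:sub}
For fixed $t>0$, put
\begin{equation}
S(r):=\frac{\tau(r+t)+\tau(|r-t|)}2-\tau(r),\qquad A(r):=\frac{\tau(r+t)-\tau(|r-t|)}2 .
\end{equation}

\begin{theorem}\label{thm:sub}
Assume $\tau$ is subquadratic. Let $\mu$ be admissible, $R\sim\mu$, and $t>0$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:sub}
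V_0(\mu,t)=\E[S(R)]-\min_{\lambda\geq0}\E\big|A(R)-\lambda\tau'(R)\big|,
\end{equation}
and equality in \eqref{eq:main} is attained on the real line.
\item If $\tau\in\mcS$, then
\begin{equation}\label{eq:bregman}
V_0(\mu,t)\geq\E\big[\tau(R+t)-\tau(R)-t\tau'(R)\big]\geq\tfrac12t^2\,\E\big[\ddr(R+t)\big].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $x\mapsto\tau(\sqrt x)$ is concave, and $g(r,\cdot)$ is affine. So the objective in \eqref{eq:h} is concave in $c$. If it has an interior minimizer, it is constant. Hence $c_\lambda^\pm(r)\in\{-1,1\}$, and the variable $Y$ in the proof of Theorem~\ref{thm:main}~(ii) lies on the line through $m$ and $q$. For $r>0$, the value of the objective at $c=\pm1$ is
\begin{equation}\label{eq:endpoints}
\tau(|r-ct|)-\tau(r)+\lambda c\,\tau'(r)=S(r)-c\,\big(A(r)-\lambda\tau'(r)\big).
\end{equation}
Thus $h_\lambda(r)=S(r)-|A(r)-\lambda\tau'(r)|$ for $\lambda\geq0$. This also holds at $r=0$, where both sides equal $\tau(t)-\tau(0)-\lambda\tau'(0)$.

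(ii) The interval $[\,|r-t|,r+t]$ has midpoint $\max(r,t)$ and length $2\min(r,t)$. Jensen's inequality for $\tau'$ and the monotonicity of $\tau'(x)/x$ give
\begin{equation}
A(r)\leq\min(r,t)\,\tau'(\max(r,t))\leq t\,\tau'(r).
\end{equation}
Therefore $h_t(r)=S(r)+A(r)-t\tau'(r)$, which is the first inequality. The second holds because the difference quotients of $\tau'$ on $[r,r+t]$ are at least $\ddr(r+t)$.
\end{proof}

The last term in \eqref{eq:bregman} is what \eqref{eq:known} gives in terms of the law of $\ol Ym$. The minimum in \eqref{eq:sub} is a weighted median problem on the real line.

\begin{example}\label{exa:gain}\mbox{}
\begin{enumerate}
\item Let $Y$ be uniform on $\{-1,1\}\subseteq\R$ and $m=0$. For every subquadratic $\tau$ with $\tau'(1)>0$, \eqref{eq:sub} gives $V_0(\delta_1,t)=S(1)$, which is the true value of $F(t)-F(0)$. For the Huber loss with threshold at most $1$, the right-hand side of \eqref{eq:known} vanishes for every $q$. For $\tau(x)=x^\alpha$ and $t=2$, it is at most $2\alpha(\alpha-1)$, whereas $V_0(\delta_1,2)=(3^\alpha-1)/2\geq1$.
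\item Let $Y$ be uniform on the unit circle in $\R^2$ and $\tau(x)=x^\alpha$ with $\alpha\in(1,2)$. As $t=\|q\|\to0$, both sides of \eqref{eq:exact} are $\frac14\alpha^2t^2+o(t^2)$, while \eqref{eq:known} gives $\frac12\alpha(\alpha-1)t^2+o(t^2)$. So the gain is unbounded as $\alpha\searrow1$, even arbitrarily close to $m$.
\end{enumerate}
\end{example}

\subsection{Power Fr\'echet Means}\label{ssec:power}
Let $\tau(x)=x^\alpha$. For $\alpha\in(1,2]$, a single distribution turns out to be extremal for all $t$. Let $\mu\neq\delta_0$ be admissible, let $R\sim\mu$, and let $r_*>0$ be a median of the finite measure $r^{\alpha-1}\mu(\dl r)$. Set $Z:=-R$ on $\{R<r_*\}$ and $Z:=R$ on $\{R>r_*\}$. On $\{R=r_*\}$, randomize the sign of $Z=\pm r_*$ so that
\begin{equation}\label{eq:balance}
\E\big[|Z|^{\alpha-1}\sgn Z\big]=0 .
\end{equation}
For $\mu=\delta_0$, set $Z:=0$. For $\alpha\geq2$, define
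\begin{equation}
c_\alpha:=\min_{0\leq u\leq1/2}\big((1-u)^\alpha-u^\alpha+\alpha u^{\alpha-1}\big)>0 .
\end{equation}
For example, $c_2=1$, $c_3=2-\sqrt2$, and $c_4=1/3$.

\begin{theorem}\label{thm:power}
Assume $\Q$ is Hadamard. Let $m$ be an $\alpha$-Fr\'echet mean, $\ol Ym\sim\mu$, and $q\in\Q$.
\begin{enumerate}
\item If $\alpha\in(1,2]$, then $V_0(\mu,t)=\E\big[|Z-t|^\alpha-|Z|^\alpha\big]$ for all $t>0$.
\item If $\alpha\in(1,2]$ and $\E[\ol Ym^\alpha]<\infty$, then
\begin{equation}
\E\big[\ol Yq^\alpha\big]^{2/\alpha}\geq\E\big[\ol Ym^\alpha\big]^{2/\alpha}+(\alpha-1)\,\ol qm^2 .
\end{equation}
\item If $\alpha\geq2$, then $\E\big[\ol Yq^\alpha-\ol Ym^\alpha\big]\geq c_\alpha\,\ol qm^\alpha$.
\end{enumerate}
The constants $\alpha-1$ and $c_\alpha$ are optimal, already on the real line.
\end{theorem}

\begin{proof}
(i) The case $\mu=\delta_0$ is immediate, so let $\mu\neq\delta_0$. By \eqref{eq:balance} and convexity, $0$ is an $\alpha$-Fr\'echet mean of $Z$. Hence ``$\leq$'' follows from Theorem~\ref{thm:main}~(i). For the converse, let $\beta:=\alpha-1$ and $r>0$. Differentiating $A$ in $t$ shows
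\begin{equation}
\frac{A(r)}{\tau'(r)}=\int_0^t\varphi(s/r)\,\dl s,\qquad\varphi(u):=\frac{(1+u)^\beta+\sgn(1-u)\,|1-u|^\beta}2 .
\end{equation}
The function $\varphi$ is continuous, and $2\varphi'(u)=\beta\big((1+u)^{\beta-1}-|1-u|^{\beta-1}\big)\leq0$ for $u\neq1$. So $A/\tau'$ is nondecreasing. Take $\lambda:=A(r_*)/\tau'(r_*)$. Then \eqref{eq:endpoints} is minimized by $c=-1$ for $r\leq r_*$ and by $c=1$ for $r\geq r_*$. This means
\begin{equation}
h_\lambda(R)=|Z-t|^\alpha-|Z|^\alpha+\lambda\alpha|Z|^{\alpha-1}\sgn Z ,
\end{equation}
which also holds on $\{R=0\}$. Taking expectations and using \eqref{eq:balance} proves ``$\geq$''.

(ii) Let $N(s):=\E[|Z-s|^\alpha]^{2/\alpha}$. By (i) and Theorem~\ref{thm:main}, it suffices to show $N(t)\geq N(0)+(\alpha-1)t^2$ for $t>0$. By Lemma~\ref{lmm:bcl}, the continuous function $N(s)-(\alpha-1)s^2$ is midpoint convex, hence convex. Its right derivative at $0$ is nonnegative because $0$ minimizes $N$. The claim follows. If $Z$ is uniform on $\{-1,1\}$, then $N(t)=1+(\alpha-1)t^2+o(t^2)$, so the constant is optimal.

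(iii) We show
\begin{equation}\label{eq:pointwise}
\Delta(a,b,t)\geq c_\alpha t^\alpha
\end{equation}
and apply Theorem~\ref{thm:exact}. For $a=0$, we have $\Delta=t^\alpha$, and $c_\alpha\leq1$. Let $a>0$. By \eqref{eq:delta2}, $\partial_b\Delta=\alpha b\,(b^{\alpha-2}-a^{\alpha-2})$, so $\Delta$ is nonincreasing in $b$ for $b\leq a$ and nondecreasing for $b\geq a$. If $a\geq t/2$, then
\begin{equation}
\Delta(a,b,t)\geq\Delta(a,a,t)=\tfrac\alpha2a^{\alpha-2}t^2\geq\alpha2^{1-\alpha}t^\alpha\geq c_\alpha t^\alpha,
\end{equation}
where the last step takes $u=1/2$. If $a<t/2$, then $b\geq t-a>a$, and
\begin{equation}
\Delta(a,b,t)\geq\Delta(a,t-a,t)=(t-a)^\alpha-a^\alpha+\alpha ta^{\alpha-1}\geq c_\alpha t^\alpha .
\end{equation}

For optimality, let $u$ attain the minimum in the definition of $c_\alpha$. We can take $u>0$: the minimized function is constant for $\alpha=2$ and has slope $-\alpha$ at $0$ for $\alpha>2$. Let $Y=u$ with probability $1-\epsilon$ and $Y=-L$ with probability $\epsilon$, where $\epsilon L^{\alpha-1}=(1-\epsilon)u^{\alpha-1}$. Then $m=0$. As $L\to\infty$, we have $\epsilon\to0$ and
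\begin{equation}
F(1)-F(0)=(1-\epsilon)\big((1-u)^\alpha-u^\alpha\big)+\epsilon\big((L+1)^\alpha-L^\alpha\big)\to c_\alpha .\qedhere
\end{equation}
\end{proof}

\section{The Fr\'echet Median in Hadamard Spaces}\label{sec:median}
For $\tau(x)=x$, condition \eqref{eq:moment} always holds, and both of our inequalities take a simple form.

\begin{theorem}\label{thm:median}
Assume $\Q$ is Hadamard. Let $m$ be a Fr\'echet median and $q\neq m$.
\begin{enumerate}
\item Inequality \eqref{eq:intro:median} holds. For every law of $\ol Ym$ and every value of $\ol qm$, equality is attained on the real line.
\item We have
\begin{equation}\label{eq:median}
\E\big[\ol Yq-\ol Ym\big]\geq\E\bigg[\frac{\ol qm^2-(\ol Yq-\ol Ym)^2}{2\,\ol Ym}\,\ind_{\{Y\neq m\}}\bigg],
\end{equation}
with equality in Hilbert spaces if $\Pr(Y=m)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Theorem~\ref{thm:exact}. For (i), apply Theorem~\ref{thm:sub} with $t=\ol qm$ and $R=\ol Ym$. Here $S(r)=(t-r)_+$, $A(r)=\min(r,t)$, and $\tau'\equiv1$. As $A\leq t$, we may restrict to $\lambda\in[0,t]$. With $G(s):=\Pr(R\leq s)$,
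\begin{equation}
H(\lambda)=\int_0^tG(s)\,\dl s-\int_0^\lambda G(s)\,\dl s-\int_\lambda^t\big(1-G(s)\big)\,\dl s=\int_\lambda^t\big(2G(s)-1\big)\,\dl s .
\end{equation}
Since $G$ is nondecreasing, the maximum over $\lambda$ is $\int_0^t(2G(s)-1)_+\,\dl s$.
\end{proof}

\begin{remark}[on Theorem~\ref{thm:median}]\label{rem:bowtie}
Let $t:=\ol qm$, $f_y(s):=d(y,\gamma_{m\to q}(s))$, and $\eta\in(0,1]$. The lower bound of \cite[Theorem 6.15]{Sch25a} is
\begin{equation}
\tfrac12\eta^2t^2\,\E\big[\max(\ol Ym,\ol Yq)^{-1}\ind_{B}(Y)\big],\qquad B:=\big\{y:\max\big(f_y\rd(0)^2,f_y\ld(t)^2\big)\leq1-\eta^2\big\}.
\end{equation}
As $f_y$ is convex, $f_y\rd(0)\leq(\ol yq-\ol ym)/t\leq f_y\ld(t)$. So every $y\in B$ satisfies $y\neq m$ and $t^2-(\ol yq-\ol ym)^2\geq\eta^2t^2$. Thus the integrand in \eqref{eq:median} dominates the earlier one for every $\eta$, and it involves only distances.
\end{remark}

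\section{Transformed Fr\'echet Means under a Positive Curvature Bound}\label{sec:positive}
Theorem~\ref{thm:main} already covers $\kappa>0$. Here we derive two bounds that are easier to evaluate, without claiming optimal constants. After rescaling the metric, we may assume $\kappa=1$.

\subsection{Transformations with Concave Derivative}
\begin{theorem}\label{thm:pos:sub}
Let $\tau\in\mcS$. Assume $\Q$ is $\CAT(1)$ and $m$ is stationary. Let $0<\ol qm<\pi$. Assume $W:=\max(\ol Ym,\ol Yq)\leq\pi/2$ almost surely. Then
\begin{equation}
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\geq\frac12\,\ol qm^2\,\E\Big[\min\big(\ddr(W),\,\tau'(W)\cot W\big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Write $a,b,t,c$ for $\ol Ym,\ol Yq,\ol qm,c_q(Y)$, and let $k(x):=\min(\ddr(x),\tau'(x)\cot x)$. The function $k$ is nonincreasing on $(0,\pi/2]$, since $\tau'(x)/x$ and $x\cot x$ are nonnegative and nonincreasing there. As $a+b+t<2\pi$, we have $b=\ell_1(a,t,c)$. By \eqref{eq:multiplier} with $\lambda=t$, it suffices to show
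\begin{equation}\label{eq:pos:pointwise}
\tau(b)-\tau(a)-t\,g(a,c)\geq\tfrac12t^2k(W).
\end{equation}
If $a=0$ or $|c|=1$, then $b=|a-ct|=\ell_0(a,t,c)$, and \eqref{eq:pos:pointwise} follows from \eqref{eq:delta3} and Corollary~\ref{cor:known}.

Otherwise, $u(s):=\ell_1(a,s,c)$ is smooth on $[0,t]$, with values in $(0,\pi)$ and $|u'|\leq1$. From $(\cos u)''=-\cos u$, we get $u''=(1-u'^2)\cot u$ and
\begin{equation}
\cos u(s)=\frac{\sin(t-s)\cos a+\sin s\cos b}{\sin t}\geq\cos W .
\end{equation}
Hence $u\leq W$. Let $f:=\tau\circ u$. Then $f'=\tau'(u)u'$ is Lipschitz. The left derivative of $\tau'$ is at least $\ddr$, so the right derivative of $f'$ is at least
\begin{equation}
\ddr(u)\,u'^2+\tau'(u)\cot(u)\,(1-u'^2)\geq k(u)\geq k(W).
\end{equation}
Integrating twice and using $f'(0)=g(a,c)$ gives \eqref{eq:pos:pointwise}.
\end{proof}

\subsection{Superquadratic Transformations}
A closed ball of radius less than $\pi/2$ in a $\CAT(1)$ space is convex and therefore itself $\CAT(1)$. We take such a ball as the space $\Q$. The variance functional need not be convex on it. Nevertheless, \eqref{eq:exact} survives up to a factor.

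\begin{theorem}\label{thm:pos:super}
Let $\tau$ be superquadratic and $\varrho\in(0,\pi/2)$. Assume $\Q$ is $\CAT(1)$ and $\ol po\leq\varrho$ for all $p\in\Q$. Let $m$ be stationary and $q\neq m$. Set $K_\varrho:=\cos\varrho\,(\sin\varrho/\varrho)^2$. Then
\begin{equation}
\E\big[\tau(\ol Yq)-\tau(\ol Ym)\big]\geq K_\varrho\,\E\big[\Delta(\ol Ym,\ol Yq,\ol qm)\big].
\end{equation}
In particular, for $\tau(x)=x^\alpha$ with $\alpha\geq2$, we have $\E\big[\ol Yq^\alpha-\ol Ym^\alpha\big]\geq K_\varrho\,c_\alpha\,\ol qm^\alpha$.
\end{theorem}

\begin{proof}
Write $a,b,t$ for $\ol Ym,\ol Yq,\ol qm$. All three are at most $2\varrho<\pi$. Let $\omega(x):=\tau'(x)/x$ and $w(x):=\tau'(x)/\sin x$, both extended continuously to $0$. Note that $\tau'(0)=0$ and $0\leq\omega\leq w$.

For $p\neq m$, the first claim of Lemma~\ref{lmm:first} and the spherical law of cosines give
\begin{equation}
w(a)\big(\cos\ol Yp-\cos a\cos\ol pm\big)\leq-\sin(\ol pm)\,g(a,c_p(Y)).
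\end{equation}
The second claim of the lemma then yields
\begin{equation}\label{eq:cosine}
\E\big[w(a)\cos\ol Yp\big]\leq\cos(\ol pm)\,\E\big[w(a)\cos a\big],
\end{equation}
which is trivially true for $p=m$ too. Take $p=o$. Since $\cos\ol Yo\geq\cos\varrho$ and $\cos\ol om\in(0,1]$, we obtain
\begin{equation}\label{eq:center}
\E\big[w(a)\cos a\big]\geq\cos\varrho\ \E[w(a)]\geq\cos\varrho\ \E[\omega(a)].
\end{equation}
Next, \eqref{eq:cosine} with $p=q$ gives
\begin{equation}\label{eq:split}
\E[\tau(b)-\tau(a)]\geq\E\bigg[\int_a^b\big(\tau'(x)-w(a)\sin x\big)\dl x\bigg]+(1-\cos t)\,\E\big[w(a)\cos a\big].
\end{equation}
The inner integrand equals
\begin{equation}
\big(\omega(x)-\omega(a)\big)\,x+\omega(a)\sin(x)\Big(\frac x{\sin x}-\frac a{\sin a}\Big).
\end{equation}
Both summands are nonnegative for $x\geq a$ and nonpositive for $x\leq a$. So the oriented integral is at least $J:=\int_a^b(\omega(x)-\omega(a))\,x\,\dl x\geq0$. Furthermore, $1-\cos t=2\sin^2(t/2)\geq\frac12t^2(\sin\varrho/\varrho)^2$, as $t/2\leq\varrho$. With \eqref{eq:center} and $K_\varrho\leq1$, \eqref{eq:split} becomes
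\begin{equation}
\E[\tau(b)-\tau(a)]\geq K_\varrho\,\E\big[J+\tfrac12t^2\omega(a)\big].
\end{equation}
Finally, $J+\frac12t^2\omega(a)=\Delta(a,b,t)$, by \eqref{eq:delta2} for $a>0$ and directly for $a=0$. The statement for powers follows from \eqref{eq:pointwise}.
\end{proof}

\begin{remark}[on Theorem~\ref{thm:pos:super}]
As $\varrho\to0$, the constant $K_\varrho c_\alpha$ tends to the optimal Euclidean constant. As $\varrho\to\pi/2$, it vanishes at the correct order. To see this, let $\Q$ be a spherical cap of radius $\varrho$ with center $o$, and let $Y$ be uniform on two opposite boundary points. Then $m=o$ is stationary. Let $q$ be the boundary point in a perpendicular direction, so that $\ol qm=\varrho$. We have $\ol Yq=\arccos(\cos^2\varrho)\leq\pi/2$, and hence $F(q)-F(m)\leq(\pi/2)^\alpha-\varrho^\alpha=O(\cos\varrho)$.
\end{remark}

\appendix
\section{Reference Results}
\begin{lemma}[{\cite{BCL94}}]\label{lmm:bcl}
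Let $\alpha\in(1,2]$, and let $f_1,f_2$ be elements of a real $L^\alpha$ space. Then
\begin{equation}
\|f_1+f_2\|_\alpha^2+\|f_1-f_2\|_\alpha^2\geq2\|f_1\|_\alpha^2+2(\alpha-1)\|f_2\|_\alpha^2 .
\end{equation}
\end{lemma}

\end{document}
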